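# A short proof of the $A_2$ normal form for the two-spin Tavis–Cummings system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efstathiou, Gutierrez-Guillen, Mardešić and Sugny showed that the reduced integral map of a special two-spin Tavis–Cummings system is topologically equivalent, near its most degenerate point, to $(x,y,\kappa)\mapsto(y^2+x^3+\kappa x,\kappa)$. We give a short proof that constructs the equivalence from the spectral polynomial. It uses only polynomial identities and the inverse and implicit function theorems, and the equivalence it produces is real-analytic. A separate short argument parametrizes the whole central fibre by $S^2\times S^1$.

## 1. The theorem

Let $u,v\in\mathbb R^3$ be unit vectors, and let $w\in\mathbb R^3$ be orthogonal to $e_3=(0,0,1)$. The *special Tavis–Cummings system* of [1] is the map $F=(H_1,H_2,K)$ on $M=S^2\times S^2\times\mathbb R^2$ given by

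$$
H_1=\tfrac12(w\cdot u-u_3)-2u\cdot v,\qquad
H_2=\tfrac12(w\cdot v+v_3)+2u\cdot v,\qquad
K=u_3+v_3+\tfrac1{16}|w|^2 .
$$

In terms of the oscillator coordinates of [1], $w=2\sqrt2\,(q_{\rm osc},-p_{\rm osc},0)$.

The map $F$ is invariant under simultaneous rotation of $u,v,w$ about $e_3$. As in [1], we reduce this circle action by restricting to the five-dimensional slice

$$\Sigma=\{w=(r,0,0),\ r>0\},\qquad \widehat F=F|_\Sigma .$$

Put $\sigma=2^{-4/3}$ and $a=\sqrt{2^{8/3}-1}$, so that $1+a^2=\sigma^{-2}=16\sigma$. The *central singularity* $c_*\in\Sigma$ is the point

$$u=\sigma(-a,0,1),\qquad v=\sigma(a,0,1),\qquad w=(a,0,0).$$

In the coordinates of [1] this is $\theta_u=\pi$, $\theta_v=0$, $u_3=v_3=2^{-4/3}$, $k=(12\cdot2^{2/3}-1)/16$. Write $h_*=F(c_*)$.

**Theorem 1.** *Let $f(x,y,\kappa)=(y^2+x^3+\kappa x,\ \kappa)$. There are germs of real-analytic diffeomorphisms*

$$\Phi:(\Sigma,c_*)\to(\mathbb C^2\times\mathbb R,0),\qquad \phi:(\mathbb R^3,h_*)\to(\mathbb C\times\mathbb R,0)$$

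*such that $\phi\circ\widehat F=f\circ\Phi$.*

The main theorem of [1, §6.1] asserts such an equivalence for $\psi\circ\widehat F$, where $\psi$ is a polynomial diffeomorphism of $\mathbb R^3$ with $\psi(h_*)=0$. It follows from Theorem 1 by taking the pair $(\Phi,\phi\circ\psi^{-1})$. Both statements concern the fibration only: neither requires $\Phi$ to be symplectic or $\phi$ to preserve the last coordinate.

### Previous work

The only earlier proof I know is the one in [1], which gives a topological equivalence. It has three parts:

1. Two integrals are expanded to third order in five variables.
2. The terms outside the Newton polytopes are discarded.
3. The remaining terms are brought to the form $f$ by a linear substitution, whose coefficients are reported numerically.

That the truncation in part 2 preserves the fibration is stated there without proof. It does need an argument, because the critical set is not isolated and the discarded terms can move the critical values.

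The Lax matrix and separated variables used below are standard. They go back to Sklyanin [3] and are worked out for this model by Babelon and Douçot [2, §§2, 6]. Izosimov [4] relates nodes of spectral curves to nondegenerate singularities. The two triple roots of the spectral polynomial at $h_*$ were found in [1, Appendix D], where they serve to select the parameters of the system.

### What is new

We show that the equation of the spectral curve, evaluated at one separated variable, already is the normal form. The one difficulty is that the coefficient of $x$ comes out complex, whereas $\kappa$ must be real. We correct this by a Möbius transformation, using the fact that the two spins have equal length.

Nothing is truncated, so no determinacy, versality or isotopy theorem is needed, and every computation can be checked by hand. The conclusion is also stronger, since it is real-analytic. No result of [1] is used.

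## 2. The spectral polynomial

Consider the vector-valued polynomial

$$L(t)=(t^2-1)(w+te_3)+8(t-1)u+8(t+1)v. \tag{1}$$

Since $|u|=|v|=1$ and $w\perp e_3$,

$$
\begin{aligned}
L\cdot L={}&(t^2-1)^2(t^2+|w|^2)+128(t^2+1)\\
&+16(t^2-1)\big[(t-1)(w\cdot u+tu_3)+(t+1)(w\cdot v+tv_3)+8\,u\cdot v\big].
\end{aligned}
$$

In the bracket, substitute $t(t\pm1)=(t^2-1)\pm(t\pm1)$ and $8=4(t+1)-4(t-1)$. This gives $L\cdot L=Q_h$, where $h=(h_1,h_2,k)=F(u,v,w)$ and

$$Q_h(t)=(t^2-1)^2(t^2+16k)+32(t^2-1)\big[(t-1)h_1+(t+1)h_2\big]+128(t^2+1). \tag{2}$$

Three properties can be read off from (2):

- the affine map $h\mapsto Q_h$ is injective;
- $Q_h$ is a monic real sextic with no $t^5$ term;
- $Q_h(\pm1)=256$.

At $c_*$, formula (1) gives $L=(t^2-1+16\sigma)(a,0,t)$. That is,

$$L=(t^2+a^2)\,(a,0,t),\qquad Q_{h_*}=(t^2+a^2)^3. \tag{3}$$

## 3. Proof of Theorem 1

All functions are germs, and "analytic" means real-analytic. For a polynomial $R$, we write $R^\dagger$ for the polynomial with conjugate coefficients. A dot denotes the derivative along a tangent vector at the base point. For polynomials it is taken coefficientwise.

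### Step 1. Factor $Q_h$ and define $\kappa$

The map $R\mapsto RR^\dagger$ sends monic complex cubics to monic real sextics, and both spaces have real dimension six. Its differential at $R=(t-ia)^3$ is injective. Indeed, $R$ and $R^\dagger$ are coprime, so $\dot RR^\dagger+R\dot R^\dagger=0$ forces $R\mid\dot R$, while $\deg\dot R\le2$.

Hence $Q_h=RR^\dagger$ for $h$ near $h_*$, with $R$ analytic in $h$. Since $Q_h$ has no $t^5$ term, the $t^2$ coefficient of $R$ is purely imaginary. We can therefore write

$$R(t)=s^3+ps+q,\qquad s=t-ib,$$

where $b\in\mathbb R$ and $p,q\in\mathbb C$ are analytic in $h$, and $(b,p,q)=(a,0,0)$ at $h_*$.

Put $s_\pm=\pm1-ib$ and

$$U_\pm=R(\pm1)/s_\pm^3=1+p\,s_\pm^{-2}+q\,s_\pm^{-3}.$$

We have $|R(\pm1)|^2=Q_h(\pm1)=256$ and $|s_+|=|s_-|$, so $|U_+|=|U_-|$. Consequently

$$\kappa:=i\,\frac{U_+-U_-}{U_++U_-}$$

is **real**. The coefficient of $p$ in $U_+-U_-$ is nonzero, because $s_+^2-s_-^2=-4ib\ne0$. Thus

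$$\kappa=\alpha\,(p+\beta q) \tag{4}$$

for analytic complex-valued functions $\alpha,\beta$ of $h$, with $\alpha\neq0$.

### Step 2. Make $\kappa$ the linear coefficient of the cubic

For $m\in\mathbb C$, put $z=s/(1-ms)$. Then $1+mz=1/(1-ms)$, so

$$\frac{R(t)}{(1-ms)^3}=z^3+pz(1+mz)^2+q(1+mz)^3=Dz^3+3Ez^2+(p+3mq)z+q,$$

where $D=1+m^2p+m^3q$ and $E=\frac23mp+m^2q$. Multiply by $D^2$ and complete the cube with $X=Dz+E$:

$$\frac{D^2R(t)}{(1-ms)^3}=X^3+PX+G. \tag{5}$$

Here

$$
\begin{aligned}
P&=D(p+3mq)-3E^2=(1-\tfrac13m^2p)\,p+3mq,\\
G&=D^2q-E^3-PE=q+O(|p|^2+|q|^2).
\end{aligned}
$$

Choose $m=m(h)$ to solve $3m=\beta\,(1-\frac13m^2p)$. The implicit function theorem gives an analytic solution, since at $h_*$ the equation reads $3m=\beta$. By (4),

$$P=(1-\tfrac13m^2p)(p+\beta q)=\gamma^2\kappa,$$

where $\gamma$ is an analytic square root of the nonvanishing function $(1-\frac13m^2p)/\alpha$.

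Set $\chi(t,h)=X/\gamma$ and $\varepsilon(h)=-G/\gamma^3$. Note that $\chi(t,h_*)=(t-ia)/\gamma(h_*)$. Dividing (5) by $\gamma^3$ and using $R=Q_h/R^\dagger$, we obtain

$$W(t,h)^2\,Q_h(t)+\chi(t,h)^3+\kappa(h)\,\chi(t,h)=\varepsilon(h) \tag{6}$$

for $(t,h)$ near $(ia,h_*)$. Here $W$ is an analytic square root of $-D^2\big/\big(\gamma^3(1-ms)^3R^\dagger(t)\big)$. This function is finite and nonzero at $(ia,h_*)$, where $D=1$, $s=0$ and $R^\dagger=(2ia)^3$.

### Step 3. Evaluate at a separated variable

Put $A=L_3$ and $B=L_1+iL_2$. For a point of $\Sigma$ with image $h$, we have $Q_h=A^2+BB^\dagger$.

By (3), at $c_*$ the polynomial $B=a(t^2+a^2)$ has a simple root at $ia$, and $A(ia)=0$. So near $c_*$ the polynomial $B$ has a root $\lambda$ near $ia$ that depends analytically on the point. It satisfies $Q_h(\lambda)=A(\lambda)^2$. Define

$$x=\chi(\lambda,h),\qquad y=W(\lambda,h)\,A(\lambda),\qquad \Phi=(x,y,\kappa(h)),\qquad \phi=(\varepsilon,\kappa).$$

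Both maps are analytic and send their base points to $0$. At $t=\lambda$, identity (6) reads

$$y^2+x^3+\kappa x=\varepsilon .$$

This is the required identity $f\circ\Phi=\phi\circ\widehat F$.

### Step 4. Both maps are local diffeomorphisms

Each map has source and target of equal dimension, so it suffices to show that the differentials are injective.

*The map $\phi$.* At $h_*$ we have $\dot\varepsilon=-\dot q/\gamma^3$ and $\dot\kappa=\alpha(\dot p+\beta\dot q)$. If both vanish, then $\dot p=\dot q=0$. Differentiating $|R(1)|^2=256$ now gives $6a(1+a^2)^2\,\dot b=0$. Hence $\dot R=0$, so $\dot Q_h=0$ and $\dot h=0$.

*The map $\Phi$.* Suppose that $\dot x=\dot y=\dot\kappa=0$ at $c_*$. Since $f\circ\Phi=\phi\circ\widehat F$ and $d\phi$ is injective, $\dot h=0$. Then $\dot x=0$ gives $\dot\lambda=0$. The relations $\dot y=0$ and $B(\lambda)\equiv0$ now give

$$\dot A(ia)=\dot B(ia)=0 .$$

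By (1), the first equation says $(ia-1)\dot u_3+(ia+1)\dot v_3=0$. The numbers $ia\pm1$ are linearly independent over $\mathbb R$, so $\dot u_3=\dot v_3=0$.

Next, $\dot K=0$ gives $\dot r=0$, and $u\cdot\dot u=v\cdot\dot v=0$ gives $\dot u_1=\dot v_1=0$. The second equation therefore says $(ia-1)\dot u_2+(ia+1)\dot v_2=0$, so $\dot u_2=\dot v_2=0$. The tangent vector is zero. $\qquad\blacksquare$

**Remark (other resonant parameters).** It is observed in [1, §7] that the singularity persists for a range of parameters with $\delta_1+\delta_2=2\omega$, in the notation of that paper. The proof above covers all such parameters with $0<|\delta_2-\delta_1|<4|g|$.

To see this, put $d=(\delta_2-\delta_1)/2$, $n=2g^2/d^2$ and $w=\sqrt2\,(g/d)(q_{\rm osc},-p_{\rm osc},0)$, and replace $8$ by $n$ in (1). The constants $16,32,128$ in (2) become $2n,\ 2n/d,\ 2n^2$, and $Q_h(\pm1)=4n^2$. Since $2n>1$, the equations $1+a^2=\sigma^{-2}=2n\sigma$ define $a,\sigma>0$. Then (3) holds, and Steps 1–4 apply with $4n^2$ in place of $256$.

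## 4. Complement: the central fibre

In [1] the normal form is used to describe the fibre over $h_*$. The polynomial $L$ gives this description directly. This section is not needed for Theorem 1.

**Proposition 2.** *The fibre $F^{-1}(h_*)$ is homeomorphic to $S^2\times S^1$, and its quotient by the circle action is homeomorphic to $S^2$. The critical points of $F$ on this fibre are exactly the points of the orbit of $c_*$.*

*Proof.* Put $\Pi=t^2+a^2$. Formula (1) identifies $M$ with the set of cubics $L=e_3t^3+wt^2+\cdots\in\mathbb R^3[t]$ such that $w\perp e_3$ and $|L(\pm1)|=16$. The inverse is given by $u=-L(-1)/16$ and $v=L(1)/16$. The equation $L\cdot L=\Pi^3$ implies both side conditions. So the fibre consists of all cubics with leading coefficient $e_3$ and $L\cdot L=\Pi^3$.

Identify $\mathbb R^3$ with the imaginary quaternions, and let $t$ commute with them. Let $S^2_a\subset\mathbb R^3$ be the sphere of radius $a$, and let $S^1_a=S^2_a\cap e_3^\perp$. The quaternion norm is multiplicative, so

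$$\Lambda(\xi,\eta)=(t+\xi)(te_3+\eta)(t-\xi)$$

maps $S^2_a\times S^1_a$ continuously into the fibre. We show that $\Lambda$ is bijective, using a standard factorization argument for quaternion polynomials (cf. [5]):

> $(\ast)$ If $T\in\mathbb H[t]$, $\Pi\mid T\bar T$ and $\Pi\nmid T$, then $T$ has exactly one left factor and exactly one right factor of the form $t+\xi$ with $\xi\in S^2_a$.

To prove $(\ast)$, let $c_1t+c_0\ne0$ be the remainder of $T$ modulo $\Pi$. Its norm is a nonzero multiple of $\Pi$, so $c_1\neq0$ and $c_0c_1^{-1}\in S_a^2$. Each $t+\xi$ with $\xi\in S_a^2$ divides $\Pi$. It is therefore a left factor of $T$ exactly when it is a left factor of the remainder, that is, when $\xi=c_0c_1^{-1}$. Right factors are treated in the same way.

Now let $L$ lie in the fibre.

*Case $\Pi\nmid L$.* By $(\ast)$, $L=(t+\xi)T$ for a unique $\xi\in S_a^2$. Since $T\bar T=\Pi^2$ and $\Pi\nmid T$, we also have $T=N(t-\xi')$ with $\xi'\in S^2_a$. But $L=-\bar L=-\bar T(t-\xi)$, so uniqueness of the right factor gives $\xi'=\xi$. The linear polynomial $N=(t-\xi)L(t+\xi)/\Pi^2$ is imaginary, with leading coefficient $e_3$ and norm $\Pi$. Hence $N=te_3+\eta$ for a unique $\eta\in S^1_a$.

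*Case $\Pi\mid L$.* Then $L=\Pi\,(te_3+\eta_0)$ with $\eta_0\in S^1_a$. By (3), these points form the orbit of $c_*$. The equation $\Lambda(\xi,\eta)=L$ is equivalent to $(t+\xi)(te_3+\eta)=(te_3+\eta_0)(t+\xi)$, and hence to

$$\eta-\eta_0=2\,e_3\times\xi,\qquad \xi\times(\eta+\eta_0)=0 .$$

If $\eta\ne-\eta_0$, the second equation gives $\xi\perp e_3$. The first then gives $|\eta-\eta_0|=2a$, a contradiction. So $\eta=-\eta_0$, and the remaining equation $e_3\times\xi=\eta$ has the unique solution $\xi=\eta\times e_3$ in $S_a^2$.

Thus $\Lambda$ is a continuous bijection from a compact space, hence a homeomorphism. It commutes with rotations about $e_3$, and these act simply transitively on $S^1_a$. So the quotient of the fibre is homeomorphic to $S^2_a$.

By Theorem 1, the orbit of $c_*$ is critical. At any other point of the fibre we have $\Pi\nmid L$, so $L_1,L_2,L_3$ have no common factor. Given $\dot h\in\mathbb R^3$, we can therefore solve $2L\cdot Y=\dot Q_h$ with $Y\in\mathbb R^3[t]$. Reducing $Y_1,Y_2$ modulo the cubic $L_3$ and adjusting $Y_3$, we may assume that $\deg Y_1,\deg Y_2\le2$.

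By (2), $\dot Q_h$ has degree at most four and vanishes at $\pm1$. Hence $\deg Y_3\le1$, and $L\cdot Y=0$ at $\pm1$. These conditions say that $Y$ is tangent to $M$, and $dF(Y)=\dot h$. So $dF$ is surjective there. $\qquad\blacksquare$
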